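\documentclass[12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[theo]{Example}
\newtheorem{remark}[theo]{Remark}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pa}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}

\title{The rigidity of a three-web of circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\section{Introduction}

Gronwall \cite{Gr} conjectured that a non-hexagonal 3-web of lines determines
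the projective geometry of the plane in which it is drawn. A.~G.~Khovanskii
\cite{Kh} found the maps that take \emph{every} line to a circle. Both
questions come from nomography, and together they lead to a third: which maps
take just the three families of a web of circles to circles? Apart from the
M\"obius transformations there are the \emph{geodesic} maps, which take a whole
net of circles to another net. We prove that, for non-hexagonal webs, all other
solutions are algebraic of bounded degree.

\begin{theo}\label{main}
There is an integer $D$ with the following property. Let $\W$ be a
non-hexagonal 3-web of circles on a connected open set $U\subseteq\rr^2$, and
let $\ph$ be an analytic diffeomorphism of $U$ onto a plane domain which takes
the leaves of $\W$ to circles.
\begin{enumerate}
\item Either $\ph$ is geodesic, or $\ph$ and the three families of $\W$ are
algebraic of degree at most $D$.
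\item If one of the three families is neither contained in a net nor algebraic
of degree at most $D$, then $\ph$ is a M\"obius transformation.
\item If the leaves of $\W$ are lines, then either $\ph$ takes all lines to
circles, or each of the three families is algebraic of degree at most $6$.
\end{enumerate}
\end{theo}

The algebraic alternatives do occur (Example \ref{counter}). Thus Gronwall's
statement is false for circles, even modulo geodesic maps, and the theorem
confines its failure to a finite-dimensional family. We do not classify this
family, and our proof gives no numerical value for $D$.

\section{Definitions}

By a \emph{circle} we mean a round circle or a straight line. It is the zero
set of a polynomial in
$$V=\langle 1,\;x,\;y,\;x^2+y^2\rangle,$$
and we regard it as a point of $\pp(V)$. Lines in $\pp(V)$ are called
\emph{pencils}, and planes are called \emph{nets}. A basis $n_0,n_1,n_2$ of a
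net $N$ defines a rational map $g_N=(n_0:n_1:n_2)$ to $\pp^2$. It has degree at
most 2, it is a local diffeomorphism at a general point, and it takes the
circles of $N$ to lines.

\begin{Def}
A map $\ph=(X,Y)$ is \emph{geodesic} if $g_{N'}\circ\ph=T\circ g_N$ for some
nets $N,N'$ and some projective transformation $T$. It is \emph{algebraic of
degree at most $D$} if $X$ and $Y$ each satisfy a non-zero polynomial equation
$P(x,y,\cdot)=0$ of total degree at most $D$.
\end{Def}

M\"obius transformations are geodesic, and geodesic maps are algebraic of
bounded degree. The name reflects the fact that the circles of a net are the
geodesics of a conformal metric of constant curvature.

A \emph{3-web} consists of three pairwise transversal analytic foliations. If
the leaves of a foliation are arcs of circles, these circles form a curve in
$\pp(V)$, which we call a \emph{family}. A family is \emph{algebraic of degree
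at most $D$} if it lies on an algebraic curve of degree at most $D$.

\begin{Def}
Let $t_1,t_2,t_3$ be first integrals of a 3-web, and let $\pa_1,\pa_2$ be the
partial derivatives in the coordinates $t_1,t_2$. The web is \emph{hexagonal}
if
\begin{equation}\label{hex}
\pa_1\Big(\frac{\pa_2 m}{m}\Big)=0,\qquad\text{where}\quad
m=\frac{\pa_1t_3}{\pa_2t_3}.
\end{equation}
\end{Def}

This is the vanishing of the Blaschke curvature. It does not depend on the
choices made, and it means that the web is locally equivalent to three families
of parallel lines \cite{BB}.

\begin{remark}
For work on Gronwall's conjecture, see \cite{GMS,Wa,Ag1}. Khovanskii's theorem
has been extended to higher dimensions; see \cite{Ti} and the references there.
Work on 3-webs of circles has concentrated on the hexagonal ones
\cite{BB,Ni,Ag2}. We know of no earlier rigidity theorem for the non-hexagonal
ones.
\end{remark}

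\begin{ex}
The map $(e^x,e^y)$ takes the level lines of $x$, $y$ and $x-y$ to lines, so
hexagonal webs must be excluded from Theorem \ref{main}. The geodesic map
$(x,2y)$ takes every web of lines to a web of lines, so nets must be excluded
in part 2.
\end{ex}

\begin{ex}\label{counter}
On $U=\{0<y<x\}$, consider the three pencils
$$x=k,\qquad y=k,\qquad x^2+y^2=kx.$$
They span $V$, so they lie in no net. Here $m=(x^2-y^2)/2xy$, and the left hand
side of \eqref{hex} is $4xy/(x^2-y^2)^2$. Hence the web is not hexagonal. The
diffeomorphism
$$(X,Y)=\big(y^2,\;x+y^2/x\big)$$
takes its leaves to the lines $X-kY+k^2=0$, $X=k^2$ and $Y=k$. It is not
geodesic, since $\cc(x,y)$ has degree 4 over $\cc(X,Y)$, while for a geodesic
map $x$ and $y$ generate an extension of degree at most 2. Its inverse realizes
the second alternative in part 3 of Theorem \ref{main}.
\end{ex}

\section{Webs in differential fields}\label{fields}

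\subsection{Basic properties}

In this section $F$ is an algebraically closed field with two commuting
derivations $\pa_x,\pa_y$, whose common field of constants $C$ is isomorphic to
$\cc$. The main example is the algebraic closure of a field of germs of
meromorphic functions. The extra generality is needed in Section \ref{unif}. We
write $\nabla f=(\pa_xf,\pa_yf)$.

\begin{Def}
A \emph{web in $F$} is a triple $t_1,t_2,t_3\in F$ such that the $\nabla t_i$
are pairwise linearly independent over $F$. We put
$F_i=\{f\in F:\nabla f\in F\,\nabla t_i\}$, and for $f\in F_i$ we define $f'$
by $\nabla f=f'\,\nabla t_i$.
\end{Def}

Let $\pa_1,\pa_2$ be the $F$-linear combinations of $\pa_x,\pa_y$ dual to
$t_1,t_2$. They commute, and $F_1=\ker\pa_2$. It follows that $F_1$, and by
symmetry each $F_i$, is an algebraically closed field on which $f\mapsto f'$ is
a derivation with constants $C$. The web is called hexagonal if \eqref{hex}
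holds.

\begin{lem}\label{basic}
\begin{enumerate}
\item For $i\ne j$, the fields $F_i$ and $F_j$ are linearly disjoint over $C$.
\item If $\sum f_i\nabla t_i=0$ with $f_i\in F_i$ not all zero, then the web is
hexagonal.
\end{enumerate}
\end{lem}

\begin{proof}
Elements of $F_1$ that are linearly independent over $C$ have a non-zero
Wronskian with respect to $\pa_1$. They are therefore independent over
$F_2=\ker\pa_1$, and the other pairs are symmetric. In part 2 all the $f_i$ are
non-zero, and $m=f_1/f_2$. Hence $\pa_2m/m=-f_2'/f_2$ lies in $F_2$.
\end{proof}

\subsection{A transcendence theorem}

\begin{theo}\label{trans}
Let $t_1,t_2,t_3$ be a non-hexagonal web in $F$. Let $K_i\subseteq F_i$ be
algebraically closed fields which contain $C(t_i)$ and are stable under
$f\mapsto f'$. Suppose that $K_1K_2$, $K_1K_3$ and $K_2K_3$ have the same
algebraic closure $K$ in $F$. Then each $K_i$ has transcendence degree $1$ over
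$C$.
\end{theo}

\begin{remark}
The use of K\"ahler differentials annihilated by the derivations, and the
passage from closed forms to algebraic groups, follow the pattern of Ax's work
on Schanuel's conjectures \cite{Ax1,Ax2}.
\end{remark}

\begin{proof}
Let $\Omega$ and $\Omega_i\subseteq\Omega$ be the modules of K\"ahler
differentials of $K$ and $K_i$ over $C$. By Lemma \ref{basic} we have
$\Omega=K\Omega_i\oplus K\Omega_j$ for $i\ne j$, where
$K\Omega_i=K\otimes_{K_i}\Omega_i$.

The space $\T=K\pa_1+K\pa_2$ consists of derivations of $K$ and is closed under
brackets. For each $i$, it is spanned by one derivation which kills $K_i$ and
one which restricts to $f\mapsto f'$ on $K_i$. Let $N\subseteq\Omega$ be the
annihilator of $\T$, and put $N_i=N\cap\Omega_i$. Then
$\Omega_i=K_i\,dt_i\oplus N_i$, and hence
\begin{equation}\label{split}
N=KN_1\oplus KN_2=KN_1\oplus KN_3=KN_2\oplus KN_3.
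\end{equation}
We must show that the $N_i$ are zero.

For $\pa\in\T$ and $\omega\in N$, the Lie derivative is
$L_\pa\omega=\iota_\pa d\omega$. It lies in $N$ and is $K$-linear in $\pa$.
Each $KN_i$ is stable under all the $L_\pa$. Call $\omega\in N$
\emph{horizontal} if it is killed by all of them, and let $H_i$ be the
$C$-space of horizontal elements of $N_i$.

\medskip
$\bullet$ \emph{Step 1: $H_i$ spans $N_i$.}
Take $i=1$. By \eqref{split}, $KN_3$ is the graph of an isomorphism
$KN_2\to KN_1$, which commutes with the Lie derivatives. Since $L_{\pa_1}$
kills $N_2$, the space $KN_1$ is spanned by elements killed by $L_{\pa_1}$. So
any $\omega\in N_1$ can be written as
\begin{equation}\label{comb}
\omega=\sum f_j\theta_j,\qquad f_j\in K,\quad \theta_j\in KN_1,\quad
L_{\pa_1}\theta_j=0.
\end{equation}

We now specialize the coefficients to $K_1$. Fix a $K_1$-basis of $N_1$. The
$f_j$ and the coordinates of the $\theta_j$ lie in a subring $B=B_0[\alpha]$ of
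$K$ of the following kind. The ring $B_0$ is $(K_1\otimes_CR)[1/\delta]$, with
$R$ a finitely generated $C$-subalgebra of $K_2$ and $\delta\neq0$. The minimal
polynomial $\mu$ of $\alpha$ over the fraction field of $B_0$ has coefficients
in $B_0$, and its discriminant is invertible in $B_0$. The derivation $\pa_1$
kills $R$ and preserves $B$.

By the Nullstellensatz, there is a $C$-homomorphism $R\to C$ under which
$\delta$ remains non-zero. It induces a map $B_0\to K_1$, which we extend to
$B$ by sending $\alpha$ to a root of the image of $\mu$. This root is simple,
so the resulting $K_1$-homomorphism $B\to K_1$ commutes with $\pa_1$. Applied
to \eqref{comb}, it expresses $\omega$ as a $K_1$-linear combination of
elements of $N_1$ killed by $L_{\pa_1}$. These are horizontal, since
$L_{\pa_2}$ kills all of $N_1$.

\medskip
$\bullet$ \emph{Step 2: Horizontal forms are closed.}
Horizontal forms that are independent over $C$ are independent over $K$, as one
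sees by differentiating a shortest relation. Hence $N_i=K_i\otimes_CH_i$, and
the space of all horizontal forms equals $H_i\oplus H_j$ for every $i\ne j$. In
particular, $H_3$ is the graph of an isomorphism $H_1\to H_2$.

If $\omega\in H_i$, then $d\omega$ is killed by every $\iota_\pa$ and every
$L_\pa$. Therefore $d\omega\in\bigwedge_C^2H_i$. Given $\omega_3\in H_3$, write
\begin{equation}\label{rel}
\omega_1+\omega_2+\omega_3=0,\qquad \omega_i\in H_i.
\end{equation}
Then $d\omega_3$ lies both in $\bigwedge^2H_3$ and in
$\bigwedge^2H_1\oplus\bigwedge^2H_2$. But a non-zero element of
$\bigwedge^2H_3$ has a non-zero component in $H_1\otimes H_2$. Thus
$d\omega_3=0$, and then also $d\omega_1=d\omega_2=0$.

\medskip
$\bullet$ \emph{Step 3: Conclusion.}
Suppose that the $N_i$ are not all zero. Then there is a relation \eqref{rel}
between non-zero closed forms. Identify $C$ with $\cc$. Each $\omega_i$ is a
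regular form on a smooth affine variety $U_i$ whose function field lies in
$K_i$. Choose a smooth variety $U_0$ whose function field is the compositum of
these three, with morphisms $\pi_i\colon U_0\to U_i$. Then
$\sum\pi_i^*\omega_i=0$.

Assume first that the classes of all the $\omega_i$ in $H^1(U_i,\cc)$ vanish.
By the algebraic de Rham theorem, $\omega_i=df_i$ with $f_i\in K_i\setminus C$.
Then $\sum f_i'\,\nabla t_i=0$ and $f_i'\ne0$, contrary to Lemma \ref{basic}.

Otherwise, the map $\bigoplus H^1(U_i,\cc)\to H^1(U_0,\cc)$ is not injective.
We use the quasi-Albanese maps $a_i\colon U_i\to G_i$, for $i=0,\dotsc,3$. They
are universal among morphisms to semiabelian varieties, they induce
isomorphisms on $H^1(\cdot,\cc)$, and their images generate $G_i$ \cite{Ii}.
The $\pi_i$ induce a homomorphism $G_0\to G_1\times G_2\times G_3$. It is not
surjective, since a surjection of semiabelian varieties is injective on $H^1$.
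Let $G\ne0$ be its cokernel, and let $b_i\colon U_i\to G$ be the induced maps.
Then $\sum b_i\pi_i$ is constant, and at least one map $b_j$ is not.

Some rational function on $G$ pulls back under $b_j$ to a non-constant
$f\in K_j$, and $f'\ne0$. The invariant 1-forms span the cotangent bundle of
$G$. So there is an invariant form $\eta$ such that $b_j^*\eta$ is non-zero on
the derivation $f\mapsto f'$. Let $g_i\in K_i$ be the value of $b_i^*\eta$ on
this derivation of $K_i$. Since $\eta$ is invariant and $\sum b_i\pi_i$ is
constant, we have $\sum\pi_i^*b_i^*\eta=0$. Evaluating on $\T$ gives
$\sum g_i\nabla t_i=0$ with $g_j\ne0$. This again contradicts Lemma
\ref{basic}.
\end{proof}

\section{Circles that are taken to circles}

\subsection{The third order equation}

Let $\ph=(X,Y)$ be an analytic diffeomorphism of a connected open set, with
Jacobian determinant $J$. Conformal maps, of either orientation, are easy to
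deal with:

\begin{lem}\label{conf}
A conformal map which takes the leaves of a 3-web of circles to circles is a
M\"obius transformation.
\end{lem}

\begin{proof}
We may assume that $\ph$ is holomorphic. A regular curve $\gamma$ in $\cc$ is a
circle exactly when its Schwarzian derivative $S_\gamma$ is real. We have
$S_{\ph\circ\gamma}=S_\ph(\gamma)\dot\gamma^2+S_\gamma$, so $S_\ph\dot\gamma^2$
is real for three different directions at each point. This forces $S_\ph=0$.
\end{proof}

Let $\M$ be the field of germs of complex meromorphic functions at some point
of the domain, and let $F$ be its algebraic closure. Write $s$ and $\kappa$ for
$dy/dx$ and $d^2y/dx^2$. Differentiation along circles is the derivation
$$\D=\pa_x+s\pa_y+\kappa\pa_s+\frac{3s\kappa^2}{1+s^2}\,\pa_\kappa$$
of the ring $F[s,\kappa,(1+s^2)^{-1}]$. Put
\begin{equation*}
\begin{split}
q&=(\D X)^2+(\D Y)^2,\\
\Theta&=\D X\,\D^2Y-\D Y\,\D^2X,\\
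E&=2q\,\D\Theta-3\Theta\,\D q.
\end{split}
\end{equation*}
Here $q$ is a polynomial in $s$ of degree at most 2, and $\Theta-J\kappa$ is a
polynomial in $s$ of degree at most 3. It follows that $(1+s^2)E$ is a
polynomial in $s,\kappa$ of total degree at most 8. The image of a circle has
curvature $\pm\Theta/q^{3/2}$, so it is a circle exactly when $E$ vanishes
along the original circle.

\begin{Def}
Let $Z$ be the set of common zeros of $E,\D E,\dotsc,\D^8E$ in
$\{(s,\kappa)\in F^2:1+s^2\ne0\}$.
\end{Def}

Consider a foliation by circles, with slope $\sigma\in\M$, whose leaves are
taken to circles. (After a rotation, we can assume that none of the foliations
at hand is vertical.) We call $z=(\sigma,\sigma_x+\sigma\sigma_y)$ its
\emph{jet}. Evaluation at $z$ turns $\D$ into $\pa_x+\sigma\pa_y$, and so
$z\in Z$.

\subsection{Two-parameter families}

\begin{prop}\label{two}
Assume that $\ph$ is not conformal. Then either $Z$ is finite, or $\ph$ is
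geodesic and $Z$ is the union of a finite set and a curve
\begin{equation}\label{curve}
\kappa=(1+s^2)(\alpha+\beta s),\qquad\alpha,\beta\in\M.
\end{equation}
The leaves of a foliation whose jet lies on this curve belong to a net.
\end{prop}

\begin{remark}
Khovanskii's theorem \cite{Kh} corresponds to the curve $\kappa=0$. As in his
proof, the decisive point is divisibility by $1+s^2$.
\end{remark}

\begin{proof}
The coefficients of $q$ are real and $\ph$ is not conformal, so $q$ and $1+s^2$
have no common zero. The coefficient of $\kappa^2$ in $E$ is
$-3J(1+s^2)\,\pa_s\big(q/(1+s^2)\big)$, which is non-zero. Thus $Z$ has
dimension at most 1. Suppose that it contains an irreducible curve $P=0$.

\medskip
$\bullet$ \emph{Step 1: An equation for the curve.}
Let $n\le 8$ be the multiplicity of $P$ in $E$. Modulo $P$ we have
$\D^nE\equiv n!\,(\D P)^nE/P^n$, and therefore $P$ divides $\D P$. This
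excludes $P=s-s_0$. Let $\kappa=R$ be a root of $P$ in an algebraic closure
$\Lambda$ of $F(s)$. Implicit differentiation gives
\begin{equation}\label{burg}
R_x+sR_y+RR_s=\frac{3sR^2}{1+s^2}.
\end{equation}

\medskip
$\bullet$ \emph{Step 2: Poles.}
We claim that for any solution $R\in\Lambda$ of \eqref{burg}, the function
$u=R/(1+s^2)$ satisfies
\begin{equation}\label{val}
v(u)\ge\min(0,v(s))
\end{equation}
for every valuation $v$ of $\Lambda$ that is trivial on $F$.

We may assume $R\ne0$. Take a Puiseux expansion $R=c(s-s_0)^e+\dotsb$ with
$s_0\in F$. The order of $R_x+sR_y$ is at least $e-1$, and at least $e$ if
$s_0$ is a constant. If $s_0\ne\pm i$ and $e<0$, then $RR_s$ has order $2e-1$,
which is less than that of any other term in \eqref{burg}. This is impossible.
If $s_0=\pm i$ and $e<1$, the terms of order $2e-1$ give $ec^2=\frac32c^2$,
which is impossible too. So $u$ has no pole at finite $s$. At infinity, let
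$R=cs^e+\dotsb$. If $e>3$, the terms of degree $2e-1$ give $ec^2=3c^2$. Hence
$e\le3$, and \eqref{val} follows.

\medskip
$\bullet$ \emph{Step 3: The image.}
From now on we substitute $\kappa=R$. Then $\D$ becomes the derivation
$\pa_x+s\pa_y+R\pa_s$ of $\Lambda$. Put $\wt s=\D Y/\D X$ and
$\wt R=\Theta/(\D X)^3$. In the variables $X,Y,\wt s$ we have
$$\D=(\D X)\,(\pa_X+\wt s\,\pa_Y+\wt R\,\pa_{\wt s}),$$
since the two sides agree on $F$ and on $\wt s$. The equation $E=0$ says that
$\D$ kills $\Theta^2/q^3=\wt R^2/(1+\wt s^{\,2})^3$. Hence $\wt R$ satisfies
\eqref{burg} in the new variables. We apply Step 2 to
$\wt u=\wt R/(1+\wt s^{\,2})$. For $w=\Theta/q=\wt u\,\D X$, this gives
\begin{equation}\label{val2}
v(w)\ge\min\big(v(\D X),v(\D Y)\big)\ge\min(0,v(s)).
\end{equation}

\medskip
$\bullet$ \emph{Step 4: Uniqueness.}
Let $R_1,R_2$ be two roots as in Step 1, of the same polynomial $P$ or of
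different ones. Since $\Theta-J\kappa$ does not involve $\kappa$, we have
$$\frac{u_1-u_2}{q}=\frac{w_1-w_2}{J\,(1+s^2)}.$$
The denominators have no common zero. By \eqref{val} and \eqref{val2}, this
algebraic function has no pole at finite $s$, and it vanishes at infinity. It
is therefore zero, and $R_1=R_2$.

Thus $Z$ contains only one curve, and $R\in F(s)$. By \eqref{val} the curve has
the form \eqref{curve}. Since $Z$ is defined over the field of real meromorphic
germs, so is this curve; that is, $\alpha$ and $\beta$ are real germs. The same
form is obtained for $\wt R$.

\medskip
$\bullet$ \emph{Step 5: The nets.}
Move to a nearby point where all the coefficients are analytic. The
differential equation \eqref{curve} is cubic in $s$, so its solutions are the
geodesics of a projective connection. By \eqref{burg} they are circles. Those
through a point $p=(x_0,y_0)$ are
$$(y-y_0)-s(x-x_0)=\tfrac12\big(\alpha(p)+\beta(p)s\big)
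\big((x-x_0)^2+(y-y_0)^2\big),$$
and they form a pencil. Any two nearby points are joined by a geodesic, so
these pencils are lines in $\pp(V)$ which meet in pairs. They have no common
point, since no circle contains an open set. Hence they lie in a plane $N$.

In the same way, the images of the solutions form a net $N'$. On some open set,
$g_{N'}\circ\ph\circ g_N^{-1}$ is then a diffeomorphism taking all line
segments to line segments, and so it is projective. By analytic continuation
$\ph$ is geodesic. Finally, if the jet of a foliation lies on \eqref{curve},
its leaves are solutions and belong to $N$.
\end{proof}

\section{The rigidity of a web of circles}

\subsection{Algebraicity}\label{algsec}

Let $\W$ and $\ph$ be as in Theorem \ref{main}. Let $c_i$ be the circle of the
$i$-th family through the point $(x,y)$, and let $\wt c_i$ be its image. We
normalize both so that one of their four coordinates is 1. The coordinates are
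elements of $\M$ which are constant along the leaves. We take a non-constant
coordinate of $c_i$ as the first integral $t_i$. The next statement is
formulated so that it applies in any field $F$ as in Section \ref{fields}.

\begin{prop}\label{alg}
Let $x,y,X,Y\in F$, with $\nabla x=(1,0)$ and $\nabla y=(0,1)$. Let $K$ be the
algebraic closure of the field generated over $C$ by $x,y,X,Y$ and their
derivatives. Let $t_1,t_2,t_3$ be a non-hexagonal web in $F$, and let
$c_i,\wt c_i\in V\otimes F_i$, with $t_i$ a coordinate of $c_i$. Assume that
\begin{enumerate}
\item[(a)] for $i\ne j$, the curves $c_i,c_j$ meet transversally at $(x,y)$,
and $\wt c_i,\wt c_j$ meet transversally at $(X,Y)$;
\item[(b)] the coordinates of all the $c_i$ and $\wt c_i$ lie in $K$.
\end{enumerate}
Then $X$ and $Y$ are algebraic over $C(x,y)$, and for each $i$ the coordinates
of $c_i$ and $\wt c_i$ generate a field of transcendence degree $1$ over $C$.
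\end{prop}

\begin{proof}
Let $K_i\subseteq F_i$ be the algebraic closure of the field generated over $C$
by the coordinates of $c_i,\wt c_i$ and all their derivatives with respect to
$t_i$. Since $K$ is stable under $\pa_x$ and $\pa_y$, condition (b) gives
$K_i\subseteq K$.

Conversely, by (a), the algebraic closure of $K_iK_j$ contains $x,y,X,Y$. It is
stable under the derivations dual to $t_i,t_j$. As it contains $x$ and $y$, it
is also stable under $\pa_x$ and $\pa_y$. So it equals $K$. By Theorem
\ref{trans}, each $K_i$ has transcendence degree 1, and $K$ has transcendence
degree 2.
\end{proof}

For our web, (a) holds by transversality. Let $z_i\in Z$ be the jet of the
$i$-th foliation. A circle is determined by a point, a slope and a curvature.
Hence:
\begin{enumerate}
\item[(c)] the coordinates of $c_i$ and $\wt c_i$ are given by universal
rational expressions in $x,y,z_i$ and the derivatives of $X,Y$ of order at most
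2.
\end{enumerate}
The set $Z$ is defined over $K$, so its isolated points have coordinates in
$K$. If $\ph$ is not geodesic, then $Z$ is finite by Lemma \ref{conf} and
Proposition \ref{two}. Then (b) follows from (c), and $\ph$ and the three
families are algebraic.

\subsection{The bound on the degrees}\label{unif}

The equations of $Z$ have bounded degree. By Bezout's theorem, the number of
its isolated points is at most an absolute constant $n_0$.

\begin{proof}[Proof of Theorem \ref{main}, part 1]
Suppose that no $D$ works. Then there is a sequence of non-geodesic examples in
which the largest of the degrees in question tends to infinity. After passing
to a subsequence, the same coordinates serve for the normalizations and for the
$t_i$ in all of them.

Let $F^*$ be an ultraproduct of the corresponding fields $F$, with respect to a
non-principal ultrafilter. It is algebraically closed and has two commuting
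derivations. Its field of constants $C^*$ is an ultrapower of $\cc$. This is an
algebraically closed field of characteristic zero with the cardinality of the
continuum, so it is isomorphic to $\cc$.

The following are first-order statements in the language of differential
fields: the $t_i$ form a non-hexagonal web; the coordinates of $c_i,\wt c_i$
lie in $F_i$; conditions (a) and (c) hold; $z_i\in Z$; and $Z$ has at most
$n_0$ points. By {\L}o\'s's theorem \cite[Theorem 4.1.9]{CK} they hold in
$F^*$. They imply (b) as before, so Proposition \ref{alg} applies in $F^*$.

We obtain non-zero polynomials over $C^*$ which vanish at $(x,y,X)$, at
$(x,y,Y)$, and at each pair of coordinates of each $c_i$. By {\L}o\'s's theorem
again, infinitely many examples in the sequence satisfy non-zero complex
polynomial relations of these same degrees. Taking real or imaginary parts, we
get real relations. This bounds the degree of $\ph$, and by Bezout's theorem it
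bounds the degrees of the families. We have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part 2]
Assume that $\ph$ is not a M\"obius transformation and that the $i$-th family
lies in no net. We must show that this family is algebraic of bounded degree.
By part 1 we may assume that $\ph$ is geodesic, so that $X$ and $Y$ are
algebraic of bounded degree.

By Lemma \ref{conf} and Proposition \ref{two}, the jet $z_i$ is an isolated
point of $Z$. By (c), the coordinates of $c_i$ are then algebraic over
$C(x,y)$. If two of them were algebraically independent, then $x$ and $y$ would
both lie in the algebraically closed field $F_i$, which is impossible. So the
family is algebraic.

The facts used here are again first-order. The equations for $X$ and $Y$ have
bounded degree. Also, $Z$ consists of at most $n_0$ points and possibly a curve
of the form \eqref{curve}, which does not contain $z_i$. The argument is thus
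valid in an ultraproduct, and it gives a uniform bound as in part 1.
\end{proof}

\subsection{Webs of lines}

When the leaves of $\W$ are lines, monodromy gives an explicit bound. Its
starting point is the sextic $E(s,0)$, which reflects Khovanskii's theorem on
seven rectifiable circles through a point \cite{Kh}.

\begin{proof}[Proof of Theorem \ref{main}, part 3]
The polynomial $E_0(s)=E(s,0)$ has degree at most 6. If it is zero, then $\ph$
takes all lines to circles. Assume that it is not. The slopes
$\sigma_1,\sigma_2,\sigma_3$ of the three foliations are roots of $E_0$, so (b)
holds and Proposition \ref{alg} applies. Hence $k_i=\cc(c_i,\wt c_i)$ is the
function field of a curve, and $c_i$ is a generic point of an irreducible
algebraic curve $A_i$ in the dual plane. By symmetry, it is enough to bound
$d=\deg A_3$. Suppose that $d\ge7$.

Put $k=k_1k_2$ and $L=k(X,Y)$. Two lines meet in one point and two circles in
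at most two, so $x,y\in k$ and $[L:k]\le2$. The field $L$ is stable under
$\pa_1,\pa_2$, and hence under $\pa_x,\pa_y$. Therefore $E_0\in L[s]$. Let
$\Sigma$ be the set of lines of $A_3$ through $(x,y)$, other than $c_1$ and
$c_2$. It contains $c_3$ and has at least $d-2$ elements.

We claim that $\Gal(\bar k/k)$ acts on $\Sigma$ as the full symmetric group.
Granting this, $\Gal(\bar k/L)$ acts transitively, so the slope of every line
in $\Sigma$ is a root of $E_0$. Together with $\sigma_1$ and $\sigma_2$, this
gives at least $d\ge7$ distinct roots, which is impossible.

To prove the claim, let $M$ be the Galois extension of $\cc(x,y)$ generated by
all the lines of $A_1\cup A_2\cup A_3$ through $(x,y)$. Let $\Gamma$ be the
curve dual to $A_3$; it is not a line. Over a general point of $\Gamma$ exactly
two of our lines come together, and both belong to $A_3$. So the inertia group
of a place of $M$ over $\Gamma$ is generated by a transposition of two lines of
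$A_3$. The Galois group of $M$ induces the full symmetric group on the $d$
lines of $A_3$, by the monodromy theorem for hyperplane sections of an
irreducible curve \cite[Chapter III, \S1]{ACGH}. Consequently, any
transposition $\tau$ of two elements of $\Sigma$ generates the inertia group of
some place $v$ over $\Gamma$.

The element $\tau$ fixes $k_0=\cc(c_1,c_2)$, the function field of
$A_1\times A_2$. The place $v$ is trivial on $\cc(c_1)$ and on $\cc(c_2)$,
since no fixed line contains $\Gamma$. The extension $k/k_0$ comes from a
product of two finite maps of curves, so it is unramified above $v$. Hence
$\tau$ survives in an inertia group of $Mk/k$. This proves the claim.
\end{proof}

In particular, Khovanskii's criterion for rectifying a two-parameter family of
circles remains true for three one-parameter families, outside the hexagonal
and the algebraic cases:

\begin{cor}
Let $\W$ be a non-hexagonal 3-web of circles, at least one of whose families is
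not algebraic. Then $\W$ is analytically equivalent to a web of lines near a
general point if and only if all its circles belong to one net.
\end{cor}

\begin{proof}
If the circles belong to a net $N$, use $g_N$. Conversely, let $\ph$ take a web
of lines to $\W$. If $E_0\ne0$, the preceding proof shows that the three
families $\wt c_i$ of $\W$ are algebraic, which is excluded. So $\ph$ takes all
lines to circles. If $\ph$ is conformal, it is a M\"obius transformation by
Lemma \ref{conf}, and these circles form a net. If not, they form the net $N'$
in the proof of Proposition \ref{two}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag1} S.~I.~Agafonov. Projective invariants of linear 3-webs and
Gronwall's conjecture. arXiv:1708.01996.
\bibitem{Ag2} S.~I.~Agafonov. Hexagonal circular 3-webs with reducible polar
curves of degree three. arXiv:2306.11707.
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths and J.~Harris.
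\emph{Geometry of Algebraic Curves, Volume I}. Springer, 1985.
\bibitem{Ax1} J.~Ax. On Schanuel's conjectures. \emph{Ann. of Math.} 93 (1971),
252--268.
\bibitem{Ax2} J.~Ax. Some topics in differential algebraic geometry I: Analytic
subgroups of algebraic groups. \emph{Amer. J. Math.} 94 (1972), 1195--1204.
\bibitem{BB} W.~Blaschke and G.~Bol. \emph{Geometrie der Gewebe}. Springer,
1938.
\bibitem{CK} C.~C.~Chang and H.~J.~Keisler. \emph{Model Theory}, third edition.
North-Holland, 1990.
\bibitem{GMS} J.~Grifone, Z.~Muzsnay and J.~Saab. Linearizable 3-webs and the
Gronwall conjecture. arXiv:math/0602535.
\bibitem{Gr} T.~H.~Gronwall. Sur les \'equations entre trois variables
repr\'esentables par des nomogrammes \`a points align\'es. \emph{J. Math. Pures
Appl.} 8 (1912), 59--102.
\bibitem{Ii} S.~Iitaka. Logarithmic forms of algebraic varieties. \emph{J. Fac.
Sci. Univ. Tokyo Sect. IA Math.} 23 (1976), 525--544.
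\bibitem{Kh} A.~G.~Khovanskii. Rectification of circles. \emph{Sibirsk. Mat.
Zh.} 21 (1980), 221--226.
\bibitem{Ni} F.~Nilov. New examples of hexagonal webs of circles.
arXiv:1309.5029.
\bibitem{Ti} V.~Timorin. Circles and quadratic maps between spheres.
\emph{Geom. Dedicata} 115 (2005), 19--32.
\bibitem{Wa} J.~S.~Wang. On Gronwall conjecture. arXiv:1102.0066.
\end{thebibliography}
\end{document}
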